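\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Ai}{Ai}

\title{The edge of the cylindric Plancherel measure via finite matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short self-contained proof of the theorem of Betea and
  Bouttier that the largest part of a cylindric Plancherel partition
  has finite-temperature Tracy--Widom fluctuations. First, we obtain
  the correlation functions from the Cauchy--Binet formula for finite
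  matrices and one eigenvector computation. Second, we reach the edge
  limit by dominated convergence, with a single estimate that covers
  finite and zero temperature at once. Finally, we show that the
  Gumbel limit at high temperature reduces to two explicit sums.
\end{abstract}

\section{Introduction}

The cylindric Plancherel measure is a basic example of Borodin's
periodic Schur process \cite[Example~3.4]{Bor}. Given $u\in(0,1)$ and
$\gamma>0$, it assigns to an integer partition $\lambda$ the
probability
\begin{equation}
  \label{eq:measure}
  \Prob(\lambda)\ \propto\ \sum_{\mu\subset\lambda} u^{|\mu|}s_{\lambda/\mu}^2,
  \qquad
  s_{\lambda/\mu}:=\frac{\gamma^{|\lambda|-|\mu|}\dim(\lambda/\mu)}{(|\lambda|-|\mu|)!}.
\end{equation}
Here $|\lambda|$ is the number of boxes of $\lambda$, and
$\dim(\lambda/\mu)$ counts standard skew tableaux, i.e.\ the ways of
going from the Young diagram $\lambda$ to $\mu$ by removing one corner
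box at a time. We set $s_{\lambda/\mu}=0$ if $\mu\not\subset\lambda$.
The limit $u\to0$ is the poissonized Plancherel measure, whose largest
part was studied by Baik, Deift and Johansson \cite{BDJ}.

Betea and Bouttier \cite{BB} found that the fluctuations of
$\lambda_1$ under \eqref{eq:measure} are described by a family of
distributions due to Johansson \cite{Joh}, namely
\begin{equation}
  \label{eq:F}
  F_\alpha(s):=\det(I-M_\alpha)_{L^2(s,\infty)}
  =\sum_{n\geq0}\frac{(-1)^n}{n!}\int_{(s,\infty)^n}
  \det_{1\leq i,j\leq n}M_\alpha(x_i,x_j)\,dx_1\cdots dx_n,
\end{equation}
where $M_\alpha$ is the finite-temperature Airy kernel
\begin{equation}
  \label{eq:M}
  M_\alpha(x,y):=\int_\R\frac{\Ai(x+v)\Ai(y+v)}{1+e^{-\alpha v}}\,dv .
\end{equation}
For $\alpha=\infty$ the factor $1/(1+e^{-\alpha v})$ is read as the
indicator of $v>0$, and $F_\infty$ is the Tracy--Widom GUE
distribution. Our purpose is to give a simpler proof of their main
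result.

\begin{thm}[{\cite[Theorem~1.1]{BB}}]
  \label{thm:main}
  Set $L:=\gamma/(1-u)$. If $u\to1$, $\gamma\to\infty$ and
  $\gamma(1-u)^2\to\alpha^3$ with $\alpha\in(0,\infty]$, then for
  every $s\in\R$,
  \begin{equation}
    \Prob\left(\frac{\lambda_1-2L}{L^{1/3}}\leq s\right)\to F_\alpha(s).
  \end{equation}
\end{thm}

The proof in \cite{BB} has an algebraic half and an analytic half. The
algebraic half is Borodin's theorem that the periodic Schur process
becomes determinantal after a random shift. Borodin verified his
formula for the kernel by means of $L$-ensembles. Betea and Bouttier
derived it from traces in Fock space, using vertex operators and a
finite-temperature Wick lemma. The analytic half is the convergence of
the kernel and of its trace. It is proved in \cite{BB} either by
quoting estimates on Bessel functions and cutting a sum into three
ranges, or by Poisson summation and a saddle-point analysis of a
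double integral. Both arguments have to be adapted for
$\alpha=\infty$. The recent work \cite{DSYZ} on cylindric partitions
also starts from Borodin's theorem and steepest descent.

We prove both halves from scratch. The main observation is that the
weights \eqref{eq:measure} are, up to simple factors, principal minors
of finite truncations of the operator
\begin{equation}
  \label{eq:operator}
  f(z)\ \longmapsto\ e^{\gamma z+\gamma/(uz)}f(uz)
\end{equation}
acting on Laurent series. Since $\gamma+uL=L$, this operator
multiplies $z^ke^{L(z-1/z)}$ by $u^k$. These functions form an
orthonormal basis on the unit circle, and the correlation kernel can
be read off. For the analysis, we use one bound on Bessel functions
that holds on both sides of the edge. No sum or contour then has to be
split, and neither the trace nor the case $\alpha=\infty$ needs a
separate argument. The only special function formula used in the proof
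is the integral defining $\Ai$.

Several ingredients come from earlier work. The random shift, the use
of $L$-ensembles and the statement of Proposition~\ref{prop:det} are
due to Borodin \cite{Bor}, and the Bessel form of the kernel is in
\cite{BB}. Passing from eigenvalues $a_k$ to $a_k/(1+a_k)$ is how
Johansson treats the Moshe--Neuberger--Shapiro model
\cite[Theorem~1.4]{Joh}. His theorem requires $\sum a_k<\infty$, which
fails here, so we truncate and use resolvent convergence. That tool
was applied to random partitions by Borodin and Olshanski
\cite{BO,Ols}, and the Bessel basis appears in \cite{Ols}. The limit
in Lemma~\ref{lem:bessel} is Nicholson's approximation, see
\cite[Section~8.43]{Wat} and \cite[Lemma~4.4]{BOO}. We prove it by
integrating over a circle of the kind used for the double integral in
\cite[Section~5]{BB}. The use of Hadamard's inequality is standard
\cite{Joh,BB}.

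\paragraph{Outline.} Section~\ref{sec:corr} computes the correlation
functions, and Section~\ref{sec:edge} completes the proof of
Theorem~\ref{thm:main}. Section~\ref{sec:conc} comments on the scope
of the argument. Appendix~\ref{sec:gumbel}, which is not needed for
Theorem~\ref{thm:main}, gives a short proof of the Gumbel limit
of~\cite{BB}.

\section{Correlation functions via finite matrices}
\label{sec:corr}

Let $c$ be a random integer, independent of $\lambda$, with
$\Prob(c)\propto u^{c(c+1)/2}$. The \emph{shift-mixed configuration}
is the set
\begin{equation}
  \mathfrak{S}:=\{\lambda_i-i+1+c,\ i\geq1\}\subset\Z,
\end{equation}
whose largest element is $\lambda_1+c$. We define the Bessel
coefficients $J_n=J_n(2L)$ by the Laurent expansion
\begin{equation}
  \label{eq:J}
  e^{L(z-1/z)}=\sum_{n\in\Z}J_nz^n,\qquad z\neq0.
\end{equation}

\begin{prop}
  \label{prop:det}
  For every finite set $U\subset\Z$ we have
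  \begin{equation}
    \label{eq:K}
    \Prob(U\subset\mathfrak{S})=\det_{a,b\in U}K(a,b),\qquad
    K(a,b):=\sum_{\ell\in\Z}\frac{J_{a+\ell}J_{b+\ell}}{1+u^\ell}.
  \end{equation}
\end{prop}

The proof takes three steps. We write $T_{X,Y}$ for the submatrix of a
matrix $T$ with rows in $X$ and columns in $Y$, both listed in
decreasing order.

\paragraph{Partitions in a window.} Let $W:=\{1-N,\ldots,N\}$. Say
that $(\lambda,c)$ \emph{fits} if $|c|\leq N$ and $\lambda$ has at
most $N+c$ rows and $N-c$ columns. Such pairs are in bijection with
the subsets of $W$, through
\[
  X=\mathfrak{S}\cap W=\{\lambda_i-i+1+c,\ 1\leq i\leq N+c\},
\]
and we have
\begin{equation}
  \label{eq:energy}
  |X|=N+c,\qquad \sum_{x\in X}x=|\lambda|+\frac{c(c+1)}2-\frac{N(N-1)}2 .
\end{equation}
For $a,b\in\Z$, set $B(a,b):=\gamma^{a-b}/(a-b)!$ if $a\geq b$, and
$B(a,b):=0$ otherwise. If $X,Y\subset W$ correspond to $(\lambda,c)$
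and $(\mu,c)$, then
\begin{equation}
  \label{eq:aitken}
  \det B_{X,Y}=s_{\lambda/\mu}.
\end{equation}
This is Aitken's formula \cite[Corollary~7.16.3]{Sta}. To check it,
differentiate the determinant row by row, using
$\partial_\gamma B(a,b)=B(a-1,b)$. Lowering an element of $X$ by one
gives a repeated or zero row, unless it removes a corner box from
$\lambda$. As $B$ is the identity at $\gamma=0$, the $d$-th derivative
there counts the ways of reaching $\mu$ by $d$ such removals. Taylor's
formula gives \eqref{eq:aitken}.

\paragraph{A finite determinantal process.} Consider the positive
semi-definite matrix
\begin{equation}
  A_N(a,b):=\sum_{j\in W}B(a,j)\,u^jB(b,j),\qquad a,b\in W.
\end{equation}
If $(\lambda,c)$ fits, so does $(\mu,c)$ for every
$\mu\subset\lambda$. The Cauchy--Binet formula, with
\eqref{eq:energy} and \eqref{eq:aitken}, therefore gives
\[
  \det(A_N)_{X,X}=\sum_{Y\subset W,\ |Y|=|X|}u^{\sum_{y\in Y}y}\,(\det B_{X,Y})^2
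  =u^{-N(N-1)/2}\,u^{c(c+1)/2}\sum_{\mu\subset\lambda}u^{|\mu|}s_{\lambda/\mu}^2 .
\]
The right-hand side is proportional to $\Prob(\lambda)\Prob(c)$. Now
$\det(I+T)$ is the sum of the principal minors of $T$. So,
conditionally on the event $E_N$ that $(\lambda,c)$ fits, the set $X$
has probability $\det(A_N)_{X,X}/\det(I+A_N)$. Such a law is called an
$L$-ensemble. For any diagonal matrix $g=\mathrm{diag}(g_a)$ we get
\[
  \mathbb{E}\Big[\prod_{a\in X}(1+g_a)\ \Big|\ E_N\Big]
  =\frac{\det(I+A_N+gA_N)}{\det(I+A_N)}=\det(I+gK_N),
  \qquad K_N:=A_N(I+A_N)^{-1}.
\]
Taking the coefficient of $\prod_{a\in U}g_a$ yields
\begin{equation}
  \label{eq:finite}
  \Prob(U\subset\mathfrak{S}\mid E_N)=\det(K_N)_{U,U},\qquad U\subset W.
\end{equation}

\paragraph{Removing the window.} Every pair $(\lambda,c)$ fits for $N$
large, so $\Prob(E_N)\to1$. By \eqref{eq:finite}, it remains to show
that $K_N(a,b)\to K(a,b)$ as $N\to\infty$. Extend $A_N$ and $K_N$ by
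zero to operators on $\ell^2(\Z)$. Since $A_N\geq0$, both $K_N$ and
$(I+A_N)^{-1}$ have norm at most $1$.

For $k\in\Z$, let $\vf_k(a):=J_{a-k}$ be the coefficient of $z^a$ in
$z^ke^{L(z-1/z)}$. The exponential has modulus $1$ on the unit circle,
so the $\vf_k$ form an orthonormal basis of $\ell^2(\Z)$. Setting
$p=a-j$ and $q=b-j$, and using $\gamma+uL=L$, we find for $z\neq0$
\begin{equation}
  \label{eq:eigen}
  \begin{split}
    \sum_{a,j,b\in\Z}z^aB(a,j)\,u^jB(b,j)\,\vf_k(b)
    &=\sum_{p\geq0}\frac{(\gamma z)^p}{p!}\
      \sum_{q\geq0}\frac{\gamma^q(uz)^{-q}}{q!}\
      \sum_{b\in\Z}\vf_k(b)(uz)^b\\
    &=(uz)^k\exp\left((\gamma+uL)z-\frac{L-\gamma}{uz}\right)
     =u^k\sum_{a\in\Z}\vf_k(a)z^a .
  \end{split}
\end{equation}
The triple series converges absolutely, being a product of three
series that do. Its terms with $(a,j,b)\in W^3$ form the generating
function of $A_N\vf_k$. Hence the $\ell^1$ norm of
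$A_N\vf_k-u^k\vf_k$ is at most the sum of the moduli of the remaining
terms at $z=1$, which tends to $0$. The $\ell^2$ norm is no larger,
and so
\[
  K_N\vf_k-\frac{u^k}{1+u^k}\,\vf_k
  =\frac{(I+A_N)^{-1}(A_N\vf_k-u^k\vf_k)}{1+u^k}\ \to\ 0
  \qquad\text{in }\ell^2(\Z).
\]
The operators $K_N$ are uniformly bounded and converge on an
orthonormal basis, so they converge on every vector. In particular
$K_N(a,b)\to\sum_k\frac{u^k}{1+u^k}\vf_k(a)\vf_k(b)$, which is
$K(a,b)$ after setting $\ell=-k$. This proves
Proposition~\ref{prop:det}.\qed

\section{Edge behavior via dominated convergence}
\label{sec:edge}

Write $u=e^{-r}$ and $\eps:=L^{-1/3}$. In the regime of
Theorem~\ref{thm:main} we have $L\geq\gamma$ and
$r^3L\sim\gamma(1-u)^2$, so that
\begin{equation}
  \label{eq:regime}
  \eps\to0,\qquad r/\eps\to\alpha\in(0,\infty].
\end{equation}
Fix $\eta>0$ with $3\eta<\alpha$. We may assume that $\eps\leq1$ and
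$r/\eps\geq3\eta$, and we write $C$ for constants depending only on
$\eta$. For $x,y\in\R$, define
\[
  a(x):=\lceil 2L+x/\eps\rceil,\qquad K_\eps(x,y):=\eps^{-1}K(a(x),a(y)).
\]

\begin{prop}
  \label{prop:conv}
  In the regime \eqref{eq:regime} we have, for all $x,y\in\R$,
  \begin{equation}
    K_\eps(x,y)\to M_\alpha(x,y)\qquad\text{and}\qquad
    K_\eps(x,x)\leq Ce^{-2\eta x}.
  \end{equation}
\end{prop}

\paragraph{Proof that Proposition~\ref{prop:conv} implies
  Theorem~\ref{thm:main}.}

The kernel $K$ is positive semi-definite, so Hadamard's inequality
gives $0\leq\det_{i,j}K(a_i,a_j)\leq\prod_iK(a_i,a_i)$. Let $m$ be an
integer such that $\sum_{a>m}K(a,a)<\infty$, and let $\nu$ be the
number of points of $\mathfrak{S}$ larger than $m$. Take expectations
in $\mathbf{1}_{\nu=0}=\sum_n(-1)^n\binom{\nu}{n}$. By
Proposition~\ref{prop:det} we obtain the absolutely convergent series
\begin{equation}
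  \label{eq:gap}
  \Prob(\lambda_1+c\leq m)=\sum_{n\geq0}\frac{(-1)^n}{n!}
  \sum_{a_1,\ldots,a_n>m}\ \det_{1\leq i,j\leq n}K(a_i,a_j).
\end{equation}
By the bound in Proposition~\ref{prop:conv}, this applies to
$m=\lfloor2L+s/\eps\rfloor$. With
$s_\eps:=\eps(m-2L)\in(s-\eps,s]$, it reads
\[
  \Prob\big(\eps(\lambda_1+c-2L)\leq s\big)
  =\sum_{n\geq0}\frac{(-1)^n}{n!}\int_{(s_\eps,\infty)^n}
  \det_{1\leq i,j\leq n}K_\eps(x_i,x_j)\,dx_1\cdots dx_n .
\]
The $n$-th integrand is at most $\prod_iCe^{-2\eta x_i}$, whose
integral over $(s-1,\infty)^n$ is the $n$-th power of a number
independent of $\eps$. By dominated convergence, the series tends to
\eqref{eq:F}. The same bound holds for $M_\alpha$ and shows that
$F_\alpha$ is continuous.

It is therefore enough to check that $\eps c\to0$ in probability. For
integers $j,n\geq0$ we have $\Prob(c=j+n)\leq u^{n^2/2}\Prob(c=j)$.
Summing over $j$ and using the symmetry $c\mapsto-1-c$, we get
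\begin{equation}
  \label{eq:shift}
  \Prob(|c|>n)\leq e^{-rn^2/2}.
\end{equation}
For $n=\lfloor\delta/\eps\rfloor$ with $\delta>0$ fixed, we have
$rn^2\geq3\eta\eps n^2\to\infty$, as required.\qed

\paragraph{Proof of Proposition~\ref{prop:conv}.}

We need one estimate.

\begin{lem}
  \label{lem:bessel}
  For every $n\in\Z$, with $\xi:=\eps(n-2L)$, we have
  $|\eps^{-1}J_n|\leq Ce^{-\eta\xi}$. If $\eps\to0$ and
  $\xi\to x\in\R$, then $\eps^{-1}J_n\to\Ai(x)$.
\end{lem}

\begin{proof}
  Apply Cauchy's formula to \eqref{eq:J} on the circle
  $z=e^{\eps\zeta}$, where $\zeta=\eta+\im t$:
  \[
    \eps^{-1}J_n=\frac1{2\pi}\int_{-\pi/\eps}^{\pi/\eps}e^{S_\eps(\zeta)-\xi\zeta}\,dt,
    \qquad S_\eps(\zeta):=\frac{2(\sinh(\eps\zeta)-\eps\zeta)}{\eps^3}.
  \]
  The Taylor series of $\sinh$ shows that $S_\eps(\zeta)\to\zeta^3/3$
  and that $S_\eps(\eta)\leq S_1(\eta)$. Since
  $1-\cos\theta\geq2\theta^2/\pi^2$ for $|\theta|\leq\pi$, we have on
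  the whole contour
  \[
    \Re S_\eps(\zeta)=S_\eps(\eta)-\frac{2\sinh(\eps\eta)\,(1-\cos(\eps t))}{\eps^3}
    \leq S_1(\eta)-\frac{4\eta t^2}{\pi^2}.
  \]
  Integrating in $t$ gives the bound. Dominated convergence gives the
  limit $\frac1{2\pi}\int_\R e^{\zeta^3/3-x\zeta}\,dt=\Ai(x)$.
\end{proof}

Now write the sum in \eqref{eq:K} as the integral of a step function:
\begin{equation}
  K_\eps(x,y)=\int_\R
  \frac{(\eps^{-1}J_{a(x)+\ell})\,(\eps^{-1}J_{a(y)+\ell})}{1+e^{-r\ell}}\,dv,
  \qquad \ell=\lfloor v/\eps\rfloor .
\end{equation}
The number $\eps(a(x)+\ell-2L)$ is within $\eps$ of $x+v$. Moreover
$r\ell\to\alpha v$ for $v\neq0$, whether $\alpha$ is finite or not. By
Lemma~\ref{lem:bessel}, the integrand converges to that of
\eqref{eq:M} for $v\neq0$. We also have
$1/(1+e^{-r\ell})\leq\min(1,e^{rv/\eps})\leq\min(1,e^{3\eta v})$, so
the modulus of the integrand is at most
\[
  Ce^{-\eta(x+v)}e^{-\eta(y+v)}\min(1,e^{3\eta v})\leq Ce^{-\eta(x+y)}e^{-\eta|v|}.
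\]
This is integrable in $v$, which gives both assertions of the
proposition. The proof of Theorem~\ref{thm:main} is complete.\qed

\section{Conclusion}
\label{sec:conc}

The hypotheses of Theorem~\ref{thm:main} were used only through
\eqref{eq:regime}. The Tracy--Widom limit therefore also holds when
$L\to\infty$ with $u\in(0,1)$ fixed or tending to $0$. The proof never
uses the value of the normalizing constant in \eqref{eq:measure}, nor
that in the law of $c$, which is why no theta function appears. On the
other hand, we have computed correlations only for the measure that
Theorem~\ref{thm:main} concerns. For general periodic Schur processes
and their multi-time correlations we refer to \cite{Bor,BB}.

\appendix

\section{On the high temperature regime}
\label{sec:gumbel}

Let $I_0(x):=\frac1{2\pi}\int_{-\pi}^\pi e^{x\cos\phi}\,d\phi$. Then
$|I_0'|\leq I_0$ and, by Laplace's method,
$I_0(x)e^{-x}\sqrt{1+x}$ lies between two positive constants for
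$x\geq0$.

\begin{thm}[{\cite[Theorem~1.2]{BB}}]
  Let $u=e^{-r}$ and $G:=2\gamma+\gamma r$. If $r\to0$ and
  $\gamma r^2\to0$, then for every $s\in\R$,
  \[
    \Prob\left(r\lambda_1-\ln\frac{I_0(G)}r\leq s\right)\to e^{-e^{-s}}.
  \]
\end{thm}

\begin{proof}
  By \eqref{eq:shift}, $rc\to0$ in probability. It suffices to show
  that $\Prob(\lambda_1+c\leq m)\to e^{-e^{-s}}$ for
  $m:=\lfloor r^{-1}(s+\ln(I_0(G)/r))\rfloor$. For $p=1,2$, Parseval's
  identity for \eqref{eq:J} on the circle $|z|=e^{pr/2}$ gives
  \[
    T_p:=\sum_{a>m}\sum_{\ell\in\Z}e^{pr\ell}J_{a+\ell}^2
    =\frac{e^{-prm}}{e^{pr}-1}\,I_0\Big(4L\sinh\frac{pr}2\Big).
  \]
  Here $4L\sinh(pr/2)=pG+O(\gamma r^2)$ and
  $e^{-rm}\sim re^{-s}/I_0(G)$. Hence $T_1\to e^{-s}$, while
  \[
    T_2=O\big(rI_0(2G)/I_0(G)^2\big)=O\big(r\sqrt{1+G}\big)\to0 .
  \]

  As in the proof of \cite[Theorem~1.2]{Joh}, we compare the factor
  $f_\ell:=1/(1+e^{-r\ell})$ with an exponential: we have
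  $e^{r\ell}-e^{2r\ell}\leq f_\ell\leq e^{r\ell}$. The restriction of
  $K$ to $\{a>m\}$ is thus of trace class, and its eigenvalues
  $\kappa_i\in[0,1]$ satisfy
  \[
    T_1-T_2\leq\sum_i\kappa_i\leq T_1,\qquad
    \sum_i\kappa_i^2\leq\sum_{a>m}\sum_{b\in\Z}K(a,b)^2
    =\sum_{a>m}\sum_{\ell\in\Z}f_\ell^2J_{a+\ell}^2\leq T_2 .
  \]
  The Fredholm series \eqref{eq:gap} equals $\prod_i(1-\kappa_i)$,
  which differs from $\prod_ie^{-\kappa_i}$ by at most
  $\sum_i\kappa_i^2$. It therefore tends to $e^{-e^{-s}}$.
\end{proof}

\end{document}
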